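\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}

\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{introA}{Theorem~\ref{thm:dolbeault}}
\newtheorem*{introB}{Theorem~\ref{thm:duality}}
\newtheorem*{introC}{Theorem~\ref{thm:poisson}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{eg}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\del}{\partial}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\To}{\longrightarrow}
\newcommand{\hodgetable}{%
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
 & h^{0,0} & h^{0,1} & h^{1,0} & h^{1,1}\\ \hline
\del X=\emptyset    & 1 & g & g            & 1\\
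\del X\neq\emptyset & 1 & g & g+\#\del X-1 & 0
\end{array}\]}

\title[Dolbeault Cohomology via the Dirichlet Problem]
{Dolbeault Cohomology of Berkovich Curves\\ via the Dirichlet Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gubler, Jell and Rabinoff determined the Dolbeault cohomology of weakly smooth
forms on a compact rig-smooth curve over any non-trivially valued
non-Archimedean field, and established Poincar\'e duality for proper curves. We
give a short proof of both theorems in the same generality. We solve
$\d'\d''u=\omega$ locally by Taylor's formula, and we glue the local solutions by
counting boundary points. No differential forms on graphs are needed.
\end{abstract}

\maketitle

\section{Introduction}

The Dolbeault cohomology of a compact Riemann surface is governed by one
analytic fact: a $(1,1)$-form with integral zero can be written as
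$\del\bar\del u$. In this paper we prove the same fact for non-Archimedean
curves, together with a version for curves with boundary, and we put it to the
same use. The non-Archimedean case is the easier one, because a compact piece of
a curve has only finitely many boundary points.

Throughout, $k$ is a field that is complete for a nontrivial non-Archimedean
absolute value, and a \emph{curve} is a strictly $k$-analytic space that is
compact, rig-smooth and purely one-dimensional. We write $\del X$ for the
Berkovich boundary of a curve $X$, so that $X$ is proper if and only if
$\del X=\emptyset$.

\subsection{Forms on Berkovich Spaces}
By pulling back Lagerberg's forms on $\R^n$~\cite{Lag} along tropicalization
maps, Chambert-Loir and Ducros~\cite{CLD} obtained real $(p,q)$-forms on
Berkovich spaces, with differentials $\d',\d''$ in the roles of $\del,\bar\del$.
Over an algebraically closed field, the resulting Dolbeault cohomology satisfies
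Poincar\'e duality for Mumford curves~\cite{JW}, but it can have infinite
dimension for other smooth projective curves~\cite{Jell19}. The cause is that
some of the harmonic functions of Thuillier~\cite{Thu} fail to be smooth.
Gubler, Jell and Rabinoff~\cite{GJR1} therefore admitted harmonic functions as
tropical coordinates. This gives the larger sheaves $\cA^{p,q}$ of \emph{weakly
smooth forms}. We denote the cohomology of $(\cA^{p,\bullet}(X),\d'')$ by
$H^{p,q}(X)$ and its dimension by $h^{p,q}$.

\subsection{Results on Curves}
Our aim is a simpler proof of the next two theorems, which are due to Gubler,
Jell and Rabinoff~\cite[\S6.4]{GJR2}.

\begin{introA}[Dolbeault Cohomology]
For a connected curve $X$ with first Betti number
$g=\dim H^1_\sing(|X|,\R)$, the numbers $h^{p,q}$ are as follows.
\hodgetable
In the first case, $\d''\cA^{1,0}(X)$ is the kernel of $\int_X$.
\end{introA}

\begin{introB}[Poincar\'e Duality]
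For a proper curve $X$ and $p\in\{0,1\}$, the map
$(\alpha,\beta)\mapsto\int_X\alpha\wedge\beta$ induces a perfect pairing
$H^{p,0}(X)\times H^{1-p,1}(X)\to\R$.
\end{introB}

The proof in~\cite{GJR2} passes through a theory of forms on weighted metric
graphs. It computes their cohomology, studies them under harmonic maps,
modifications and finite quotients, and realizes them locally as Lagerberg forms
by means of Borel's theorem. It then establishes functoriality of skeletons, and
compares forms, integrals and cohomology on a curve with those on its skeletons.
These results have an interest of their own; we neither use nor reprove them.

\subsection{The Poisson Equation}
We deduce both theorems from the following one.

\begin{introC}[Poisson Equation]
Let $X$ be a connected curve. The image of
$\d'\d''\colon\cA^{0,0}(X)\to\cA^{1,1}(X)$ is all of $\cA^{1,1}(X)$ if
$\del X\neq\emptyset$, and is the kernel of $\int_X$ if $\del X=\emptyset$.
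\end{introC}

Local solutions of $\d'\d''u=\omega$ are given by an explicit formula. Suppose
that we have solutions on two compact domains $V$ and $W$ whose interiors cover
$X$, and assume for simplicity that $\del X\neq\emptyset$. Their difference lies
in the space $\cH(V\cap W)$ of harmonic functions. They can be corrected so as to
agree if the last map in the exact sequence
\[ 0\To\cH(X)\To\cH(V)\oplus\cH(W)\To\cH(V\cap W) \]
is surjective. By the Dirichlet problem, each of the four spaces of harmonic
functions has one dimension per boundary point, so surjectivity follows from the
identity
\[ \#\del V+\#\del W=\#\del X+\#\del(V\cap W). \]

Like~\cite{GJR2}, we rely on the semistable reduction theorem and on the
foundations laid in~\cite{GJR1}; the facts that we quote are stated in
\S\S\ref{sec:notation}, \ref{sec:forms} and~\ref{sec:harmonic}. A field
extension and a skeleton enter only the proof of
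Proposition~\ref{prop:dirichlet}, which concerns functions alone. Everything
involving forms takes place on $X$ over $k$.

\subsection{Earlier Work}
The closest precursor is Jell's paper~\cite{Jell19}, which treats the forms
of~\cite{CLD} on smooth projective curves over algebraically closed fields. Jell
shows that $H^1(X,\cH)\cong\R$, using Thuillier's sheaves of \emph{lisse}
functions and discrete measures, his Laplacian, and his Green functions. He
relates this group to Dolbeault cohomology by an exponential sequence whose
tropical prototype is due to Mikhalkin and Zharkov~\cite{MZ}. Our
sequence~\eqref{eq:hodge} is a hands-on form of the resulting long exact
sequence, and our proof of duality is a localized form
of~\cite[Lemma~4.1]{Jell19}. The main new ingredient here is the count above. It
replaces the resolution of $\cH$, and it applies to all ground fields and to
curves with boundary.

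The other ideas are classical. Deriving Dolbeault cohomology from the Poisson
equation follows the treatment of Riemann surfaces in~\cite{Don}. Gluing along
two overlapping domains is the idea behind Schwarz's alternating method,
although no iteration is needed here. The local formula is a second-order
version of the radial homotopy in the Poincar\'e lemma; compare~\cite{Jell16}.
The Dirichlet problem on curves belongs to Thuillier's theory~\cite{Thu}; we
include a proof by the usual energy argument for electrical networks.

\section{Weakly Smooth Forms on Curves}

In this section we collect the basic properties of weakly smooth forms, and we
make two computations inside a single tropical chart.

\subsection{Notation}\label{sec:notation}
Curves may be disconnected or empty. A \emph{domain} in a curve $X$ means a
compact strictly analytic domain. A domain is again a curve, and finite unions
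and intersections of domains are domains. Curves are good
spaces~\cite[\S3.3]{Duc}, so every point has a basis of neighborhoods that are
domains. We use the following notation.

\medskip
\begin{tabular}{rl}
$W^\circ$ & The topological interior in $X$ of a domain $W\subset X$.\\
$\del W$ & The Berkovich boundary of $W$, regarded as a curve over $k$.\\
$c(X)$ & The number of connected components of $X$ that miss $\del X$.
\end{tabular}
\medskip

\noindent
The boundary of a curve is finite~\cite[2.1.2]{Thu}, and
by~\cite[Proposition~3.1.3]{Ber} we have
\begin{equation}\label{eq:boundary}
\del W=(W\setminus W^\circ)\cup(W\cap\del X).
\end{equation}
A curve has a finite triangulation~\cite[Th\'eor\`eme~5.1.14]{Duc}, hence the
homotopy type of a finite graph. In particular its Betti numbers are finite.

\subsection{Weakly Smooth Forms}\label{sec:forms}
Lagerberg forms on $\R^n$ are the elements of the exterior algebra over
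$C^\infty(\R^n)$ on generators $\d'x_i$ of bidegree $(1,0)$ and $\d''x_i$ of
bidegree $(0,1)$. They have differentials $\d',\d''$ and an algebra involution
$J$ that exchanges $\d'x_i$ and $\d''x_i$. Restriction to a segment or a line
means pullback along an affine parameterization.

The weakly smooth forms on a curve $X$ make up a sheaf $\cA^{\bullet,\bullet}$
of bigraded alternating $\R$-algebras, with $\cA^{p,q}=0$ unless
$p,q\in\{0,1\}$. It carries differentials $\d',\d''$ and an involution
$J\colon\cA^{p,q}\to\cA^{q,p}$ fixing $\cA^{0,0}$, with
\[ \d'\d''=-\d''\d',\qquad J\d'=\d''J. \]
Forms restrict to domains, compatibly with these operations. We need the
following properties, which are the one-dimensional cases of general facts.

\begin{enumerate}
\item[(W1)] The sections of $\cA^{0,0}$ are continuous real functions. They
include the smooth functions of~\cite{CLD}, and so $\cA^{0,0}(X)$ separates
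points. See~\cite[\S1.6]{GJR1} and~\cite[Proposition~3.3.6]{CLD}.

\item[(W2)] A \emph{harmonic tropicalization} of a domain $W$ is a map
$h\colon W\to\R^n$ whose coordinates are $\Z$-harmonic in the sense
of~\cite{GJR1}. It is continuous, it restricts to a harmonic tropicalization of
any smaller domain, and $h(W)$ is the support of a finite polytopal complex of
dimension at most one. It induces a homomorphism $h^*$ from Lagerberg forms on
$\R^n$ to $\cA^{\bullet,\bullet}(W)$, which is $F\mapsto F\circ h$ on functions
and commutes with $\d',\d'',J$ and restriction. We have $h^*\eta=0$ if and only
if $\eta$ restricts to zero on every face of $h(W)$. Given a weakly smooth form
$\omega$ on $X$, each point lies in the interior of a domain $W$ such that
$\omega|_W=h^*\eta$ for some $h$ and $\eta$. See~\cite[\S\S1.4, 1.6]{GJR1}.

\item[(W3)] There is a linear map $\int_X\colon\cA^{1,1}(X)\to\R$. If $\omega$
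is supported in the interior of a domain $W$, then $\int_X\omega=\int_W\omega$.
For $h$ as in (W2),
\[ \int_W h^*\eta=\sum_\sigma m_\sigma\int_\sigma\eta, \]
where $\sigma$ runs over the edges of $h(W)$ and the tropical weights $m_\sigma$
are positive. Here $\int_\sigma f\,\d't\wedge\d''t=\int_\sigma f\,\d t$ for a
lattice-length coordinate $t$ on $\sigma$. If $\del X=\emptyset$, then $\int_X$
vanishes on $\d''\cA^{1,0}(X)$ and on $\d'\cA^{0,1}(X)$ (Stokes' theorem).
See~\cite[\S1.4 and Section~11]{GJR1}.

\item[(W4)] The space $H^{0,0}(X)$ consists of the locally constant functions,
and $H^{0,1}(X)\cong H^1_\sing(|X|,\R)$. This is the usual consequence of the
local Poincar\'e lemma and partitions of unity. See~\cite[Section~13]{GJR1}.
\end{enumerate}

\subsection{Local Potentials}
We begin by solving the Poisson equation near a point.

\begin{defn}
Let $\omega\in\cA^{1,1}(X)$, and let $W\subset X$ be a domain or an open subset.
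A \emph{potential} of $\omega$ on $W$ is a function $u\in\cA^{0,0}(W)$ with
$\d'\d''u=\omega|_W$.
\end{defn}

\begin{lem}\label{lem:local}
Every $\omega\in\cA^{1,1}(X)$ has a potential on a neighborhood of any given
point $x\in X$.
\end{lem}

\begin{proof}
By (W2), write $\omega|_W=h^*\eta$ with $x\in W^\circ$ and
$\eta=\sum\eta_{ij}\,\d'x_i\wedge\d''x_j$. Set $y=h(x)$. Near $y$, the set
$h(W)$ lies in a finite union of lines through $y$. After shrinking $W$, we may
assume that all of $h(W)$ does. Each face of $h(W)$ then lies in one of these
lines.

Define a smooth function $F$ on $\R^n$ by
\[ F(y+v)=\int_0^1(1-t)\sum_{i,j}\eta_{ij}(y+tv)\,v_iv_j\,\d t. \]
Fix $v\in\R^n$. The pullback of $\eta$ along $s\mapsto y+sv$ is
$q(s)\,\d's\wedge\d''s$, where $q(s)=\sum\eta_{ij}(y+sv)v_iv_j$. On the other
hand,
\[ F(y+sv)=s^2\int_0^1(1-t)\,q(ts)\,\d t=\int_0^s(s-r)\,q(r)\,\d r, \]
and the second derivative of this function of $s$ is $q(s)$. Thus
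$\d'\d''F-\eta$ restricts to zero on every line through $y$, and hence on every
face of $h(W)$. By (W2), $F\circ h$ is a potential of $\omega$ on $W$.
\end{proof}

\subsection{Integration}
Apart from Stokes' theorem, we need only the following nondegeneracy property of
the integral.

\begin{lem}\label{lem:test}
Let $X$ be a connected curve. For every nonzero $\alpha\in\cA^{1,0}(X)$ there is
$\beta\in\cA^{0,1}(X)$ with $\int_X\alpha\wedge\beta>0$. Moreover, $\int_X$ is
not the zero map.
\end{lem}

\begin{proof}
Choose a domain $W$ with $\alpha|_W=h^*\eta\neq0$ as in (W2). On each edge
$\sigma$ of $h(W)$, write $\eta|_\sigma=f_\sigma\,\d't$. Some $f_\sigma$ is
nonzero on an open interval, hence at a point $y$ outside the finite set
$h(\del W)$. Choose a smooth function $\rho\geq0$ on $\R^n$ that is positive at
$y$ and vanishes near $h(\del W)$. By~\eqref{eq:boundary}, the form
$h^*(\rho\,J\eta)$ has compact support in $W^\circ$, so it extends by zero to a
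form $\beta$ on $X$. Now (W3) gives
\[ \int_X\alpha\wedge\beta
   =\sum_\sigma m_\sigma\int_\sigma\rho f_\sigma^2\,\d t>0. \]
For the last assertion we need one nonzero $\alpha$. By (W1) there is a
nonconstant $u\in\cA^{0,0}(X)$, and $\d'u=J\d''u$ is nonzero by (W4).
\end{proof}

\section{Harmonicity}

In this section we count the harmonic functions on a curve, and we use the
answer to glue the potentials of Lemma~\ref{lem:local}.

\subsection{Harmonic Functions}\label{sec:harmonic}
Let $\cH(X)$ be the space of harmonic functions on a curve $X$. These are the
$\R$-harmonic functions of~\cite{GJR1}, which coincide with Thuillier's
harmonic functions~\cite[\S1.3]{GJR1}. We recall three facts about them.

\begin{enumerate}
\item[(H1)] The space $\cH(X)$ is the kernel of
$\d'\d''\colon\cA^{0,0}(X)\to\cA^{1,1}(X)$. This is a local statement, valid in
every dimension. See~\cite[\S1.6]{GJR1}.

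\item[(H2)] Let $k'/k$ be a finite Galois extension with group $G$, and let
$\pi\colon X'=X\otimes_kk'\to X$ be the projection. It is surjective, and
$\del X'=\pi^{-1}(\del X)$ by~\cite[Proposition~3.1.3]{Ber}. The group $G$ acts
on $\cH(X')$, and $u\mapsto u\circ\pi$ identifies $\cH(X)$ with $\cH(X')^G$.
See~\cite[\S1.3]{GJR1}.

\item[(H3)] For a suitable such $k'$, the curve $X'$ has a strictly semistable
model~\cite[6.4.3]{Duc}. Its skeleton is a finite graph $\Sigma\subset X'$ whose
vertex set contains $\del X'$, equipped with a retraction
$\tau\colon X'\to\Sigma$. Each edge $e$ has a length and a weight; let
$\gamma_e>0$ be the weight divided by the length. Then $\cH(X')$ consists of the
functions $F\circ\tau$, where $F\colon\Sigma\to\R$ is affine on each edge and
\[ \Delta F(v):=\sum_{e^-=v}\gamma_e\bigl(F(e^+)-F(v)\bigr) \]
vanishes at every vertex $v\notin\del X'$. Here $e^-$ and $e^+$ are the tail and
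the head of an oriented edge $e$. For affinoid curves this is how Thuillier
defines harmonic functions. See~\cite[\S2.3]{Thu} and~\cite[Section~15]{GJR1}.
\end{enumerate}

\subsection{The Dirichlet Problem}
The next proposition is the only place where we use (H2) and (H3).

\begin{prop}\label{prop:dirichlet}
For every curve $X$ we have $\dim\cH(X)=\#\del X+c(X)$.
\end{prop}

\begin{proof}
We show that the restriction map $\cH(X)\to\R^{\del X}$ is surjective, with
kernel of dimension $c(X)$. Choose $k'$ and $\Sigma$ as in (H3). A function $F$
on $\Sigma$ that is affine on edges is the same thing as a function on the
vertices. Its energy is
\[ E(F)=\sum_e\gamma_e\bigl(F(e^+)-F(e^-)\bigr)^2=-\sum_vF(v)\,\Delta F(v), \]
where each edge is counted once. The partial derivative of $E$ with respect to
$F(v)$ is $-2\Delta F(v)$.

Let $b\in\R^{\del X}$. Being a nonnegative quadratic form, $E$ attains a minimum
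on the finite-dimensional affine space of those $F$ that equal $b\circ\pi$ on
$\del X'$. A minimizer satisfies $\Delta F(v)=0$ for $v\notin\del X'$, so
$F\circ\tau$ is harmonic. Its average over $G$ still equals $b\circ\pi$ on
$\del X'$, and by (H2) it descends to a harmonic function on $X$ extending $b$.

Let $u\in\cH(X)$ vanish on $\del X$, and write $u\circ\pi=F\circ\tau$. At each
vertex either $F$ or $\Delta F$ vanishes, so $E(F)=0$ and $F$ is constant on
each edge. Thus the continuous function $u$ takes finitely many values, and is
locally constant. The kernel is therefore the space of locally constant
functions vanishing on $\del X$, which has dimension $c(X)$.
\end{proof}

\subsection{Gluing}
If a curve $X$ is the union of two open subsets $U$ and $U'$, then there are
domains $V\subset U$ and $W\subset U'$ with $V^\circ\cup W^\circ=X$. Indeed, by
compactness $X$ is covered by the interiors of finitely many domains, each
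contained in $U$ or in $U'$, and we take the two unions. The following lemma is
the heart of the proof.

\begin{lem}\label{lem:count}
Let $V,W$ be domains in a curve $X$ with $V^\circ\cup W^\circ=X$. Suppose that
neither contains a connected component of $X$ that misses $\del X$. Then
$c(V)=c(W)=0$, and the cokernel $Q$ of
\[ D\colon\cH(V)\oplus\cH(W)\To\cH(V\cap W),\qquad
   (a,b)\longmapsto a|_{V\cap W}-b|_{V\cap W} \]
has dimension $c(X)$.
\end{lem}

\begin{proof}
Let $Y$ be one of $V$, $W$, $V\cap W$, and suppose that a connected component
$C$ of $Y$ misses $\del Y$. By~\eqref{eq:boundary}, $C$ lies in $Y^\circ$ and
misses $\del X$. Hence $C$ is open and closed in $X$, so it is a component of $X$
missing $\del X$, contrary to the hypothesis. Thus $c(Y)=0$.

Next we claim that
\begin{equation}\label{eq:count}
\#\del V+\#\del W=\#\del X+\#\del(V\cap W).
\end{equation}
For a point $x\in V^\circ$, formula~\eqref{eq:boundary} gives
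\[ x\in\del V\iff x\in\del X,\qquad x\in\del W\iff x\in\del(V\cap W), \]
so $x$ contributes equally to the two sides. By symmetry the same holds for
$x\in W^\circ$, and the claim follows.

Harmonic functions form a sheaf and $V^\circ,W^\circ$ cover $X$, so the kernel
of $D$ is $\cH(X)$. Proposition~\ref{prop:dirichlet} and~\eqref{eq:count} now
yield
\[ \dim Q=\#\del(V\cap W)-\#\del V-\#\del W+\bigl(\#\del X+c(X)\bigr)=c(X).
   \qedhere \]
\end{proof}

\begin{eg}
Let $X$ be the projective line, let $V=\{|t|\leq1\}$, and let $W=\{|t|\geq r\}$
with $r\in|k^\times|$ and $r<1$. The harmonic functions on the discs $V$ and $W$
are constant, while those on the annulus $V\cap W$ are spanned by $1$ and
$\log|t|$. So $Q$ is spanned by $\log|t|$.
\end{eg}

In the setting of Lemma~\ref{lem:count}, suppose that $\omega\in\cA^{1,1}(X)$
has potentials $u_V$ on $V$ and $u_W$ on $W$. By (H1), the difference $u_V-u_W$
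is harmonic on $V\cap W$, and its class
\[ \delta(\omega)\in Q \]
does not depend on the choice of the potentials. It depends linearly on
$\omega$.

\begin{lem}\label{lem:glue}
If $\delta(\omega)=0$, then $\omega$ has a potential on $X$.
\end{lem}

\begin{proof}
Write $u_V-u_W=D(a,b)$. The potentials $u_V-a$ and $u_W-b$ agree on $V\cap W$,
so their restrictions to the open cover $V^\circ,W^\circ$ glue.
\end{proof}

\subsection{The Poisson Equation}
We can now pass from local to global potentials.

\begin{thm}[Poisson Equation]\label{thm:poisson}
Let $X$ be a connected curve. The image of
$\d'\d''\colon\cA^{0,0}(X)\to\cA^{1,1}(X)$ is all of $\cA^{1,1}(X)$ if
$\del X\neq\emptyset$, and is the kernel of $\int_X$ if $\del X=\emptyset$.
\end{thm}

\begin{proof}
First we show that on any curve $X$ with $c(X)=0$, connected or not, every
$\omega\in\cA^{1,1}(X)$ has a potential. By Lemma~\ref{lem:local} and
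compactness, $\omega$ has a potential on each member of a finite open cover
$U_1,\dots,U_m$. We use induction on $m$, for all such pairs $(X,\omega)$ at
once. The case $m\leq1$ is trivial. For $m>1$, choose domains $V\subset U_1$ and
$W\subset U_2\cup\dots\cup U_m$ whose interiors cover $X$.
Lemma~\ref{lem:count} applies because $c(X)=0$, and it gives $c(W)=0$ and $Q=0$.
The form $\omega$ has a potential on $V$ by restriction. It has one on $W$ by
the induction hypothesis, applied to the cover $W\cap U_2,\dots,W\cap U_m$. By
Lemma~\ref{lem:glue} it has a potential on $X$. This proves the first case of
the theorem.

Now let $X$ be connected with $\del X=\emptyset$, so that $c(X)=1$. Pick distinct
points $x,x'\in X$, and domains $V\subset X\setminus\{x\}$ and
$W\subset X\setminus\{x'\}$ whose interiors cover $X$. Lemma~\ref{lem:count}
gives $c(V)=c(W)=0$ and $\dim Q=1$. By the previous paragraph, every
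$(1,1)$-form has potentials on $V$ and on $W$, so $\delta$ is a linear map
$\cA^{1,1}(X)\to Q$. Lemma~\ref{lem:glue} and Stokes' theorem show that
\[ \ker\delta\ \subset\ \d'\d''\cA^{0,0}(X)\ \subset\ \ker\int_X. \]
The left-hand space has codimension at most one in $\cA^{1,1}(X)$, and the
right-hand space has codimension one by Lemma~\ref{lem:test}. Hence both
inclusions are equalities.
\end{proof}

\section{Dolbeault Cohomology of Curves}

In this section we deduce the two main theorems from
Theorem~\ref{thm:poisson}.

\subsection{Dolbeault Cohomology}
Recall that $H^{p,0}(X)$ and $H^{p,1}(X)$ are the kernel and the cokernel of
$\d''\colon\cA^{p,0}(X)\to\cA^{p,1}(X)$.

\begin{thm}[Dolbeault Cohomology]\label{thm:dolbeault}
For a connected curve $X$ with first Betti number
$g=\dim H^1_\sing(|X|,\R)$, the numbers $h^{p,q}$ are as follows.
\hodgetable
In the first case, $\d''\cA^{1,0}(X)$ is the kernel of $\int_X$.
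\end{thm}

\begin{proof}
The values $h^{0,0}=1$ and $h^{0,1}=g$ are given by (W4).

\smallskip\noindent\emph{Computation of $h^{1,1}$.}
Since $\d'\d''=-\d''\d'$, both $\d''\cA^{1,0}(X)$ and $\d'\cA^{0,1}(X)$ contain
$\d'\d''\cA^{0,0}(X)$. If $\del X=\emptyset$, both lie in $\ker\int_X$ by
Stokes' theorem. Thus Theorem~\ref{thm:poisson} gives
\begin{equation}\label{eq:images}
\d''\cA^{1,0}(X)=\d'\cA^{0,1}(X)=\d'\d''\cA^{0,0}(X)=
\begin{cases}
\ker\int_X&\text{if }\del X=\emptyset,\\
\cA^{1,1}(X)&\text{if }\del X\neq\emptyset.
\end{cases}
\end{equation}
As $\int_X\neq0$, this yields the value of $h^{1,1}$ and the last assertion.

\smallskip\noindent\emph{Computation of $h^{1,0}$.}
We claim that the sequence
\begin{equation}\label{eq:hodge}
0\To\R\To\cH(X)\xrightarrow{\ \d'\ }H^{1,0}(X)\xrightarrow{\ J\ }H^{0,1}(X)\To0
\end{equation}
is exact. The kernel of $\d'=J\d''$ on functions consists of the constants,
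which gives exactness at $\cH(X)$. For $u\in\cA^{0,0}(X)$, the form $\d'u$ is
$\d''$-closed if and only if $u$ is harmonic, by (H1). Since $J\alpha=\d''u$ is
equivalent to $\alpha=\d'u$, this gives exactness at $H^{1,0}(X)$. Finally, let
$\beta\in\cA^{0,1}(X)$. By~\eqref{eq:images} there is $u\in\cA^{0,0}(X)$ with
$\d'\beta=\d'\d''u$. The form $\alpha=J(\beta-\d''u)$ satisfies
\[ \d''\alpha=J\d'(\beta-\d''u)=0, \]
and $J\alpha$ has the same class as $\beta$. This proves the claim.

It follows that $h^{1,0}=g+\dim\cH(X)-1$. By Proposition~\ref{prop:dirichlet},
the dimension of $\cH(X)$ is $1$ if $\del X=\emptyset$, and is $\#\del X$
otherwise.
\end{proof}

\subsection{Poincar\'e Duality}
Let $X$ be a proper curve and let $p\in\{0,1\}$. For $\alpha\in H^{p,0}(X)$ and
$\xi\in\cA^{1-p,0}(X)$, the form
$\alpha\wedge\d''\xi=(-1)^p\d''(\alpha\wedge\xi)$ has integral zero by Stokes'
theorem. Hence $\int_X\alpha\wedge\beta$ depends only on the class of
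$\beta\in\cA^{1-p,1}(X)$ in $H^{1-p,1}(X)$.

\begin{thm}[Poincar\'e Duality]\label{thm:duality}
For a proper curve $X$ and $p\in\{0,1\}$, the map
$(\alpha,\beta)\mapsto\int_X\alpha\wedge\beta$ induces a perfect pairing
$H^{p,0}(X)\times H^{1-p,1}(X)\to\R$.
\end{thm}

\begin{proof}
The pairing is the direct sum of the pairings on the connected components, so we
may take $X$ connected. By Theorem~\ref{thm:dolbeault}, the two spaces have the
same finite dimension. It therefore suffices to show that no nonzero
$\alpha\in H^{p,0}(X)$ pairs to zero with every $\beta$. For $p=1$ this is the
first assertion of Lemma~\ref{lem:test}. For $p=0$, the function $\alpha$ is
constant, and it is the second assertion.
\end{proof}

\begin{thebibliography}{GJR21b}

\bibitem[Ber90]{Ber}
V.~G. Berkovich, \emph{Spectral theory and analytic geometry over
non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

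\bibitem[CD12]{CLD}
A.~Chambert-Loir and A.~Ducros, \emph{Formes diff\'erentielles r\'eelles et
courants sur les espaces de Berkovich}, arXiv:1204.6277v1.

\bibitem[Don11]{Don}
S.~Donaldson, \emph{Riemann surfaces}, Oxford Grad. Texts Math. 22, Oxford Univ.
Press, 2011.

\bibitem[Duc14]{Duc}
A.~Ducros, \emph{La structure des courbes analytiques}, book manuscript, 2014.

\bibitem[GJR21a]{GJR1}
W.~Gubler, P.~Jell and J.~Rabinoff, \emph{Forms on Berkovich spaces based on
harmonic tropicalizations}, arXiv:2111.05741.

\bibitem[GJR21b]{GJR2}
W.~Gubler, P.~Jell and J.~Rabinoff, \emph{Dolbeault cohomology of graphs and
Berkovich curves}, arXiv:2111.05747.

\bibitem[Jel16]{Jell16}
P.~Jell, \emph{A Poincar\'e lemma for real-valued differential forms on
Berkovich spaces}, Math. Z. \textbf{282} (2016); arXiv:1409.0676.

\bibitem[Jel19]{Jell19}
P.~Jell, \emph{Tropical Hodge numbers of non-archimedean curves}, Israel J.
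Math. \textbf{229} (2019); arXiv:1706.05895.

\bibitem[JW18]{JW}
P.~Jell and V.~Wanner, \emph{Poincar\'e duality for the tropical Dolbeault
cohomology of non-archimedean Mumford curves}, J. Number Theory \textbf{187}
(2018); arXiv:1612.01889.

\bibitem[Lag12]{Lag}
A.~Lagerberg, \emph{Super currents and tropical geometry}, Math. Z.
\textbf{270} (2012).

\bibitem[MZ08]{MZ}
G.~Mikhalkin and I.~Zharkov, \emph{Tropical curves, their Jacobians and theta
functions}, in: Curves and abelian varieties, Contemp. Math. 465, Amer. Math.
Soc., 2008.

\bibitem[Thu05]{Thu}
A.~Thuillier, \emph{Th\'eorie du potentiel sur les courbes en g\'eom\'etrie
analytique non archim\'edienne. Applications \`a la th\'eorie d'Arakelov}, Ph.D.
thesis, Universit\'e de Rennes~1, 2005.

\end{thebibliography}

\end{document}
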